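\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Time Delay Recovery from Low Rate Samples:\\ A Short Proof by Polynomial Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A medium with $K$ propagation paths, probed by a known pulse every $T$
seconds, can be identified from samples taken at rate $2K/T$, however
large the bandwidth of the pulse. This theorem of Gedalyahu and Eldar
rests on separate results about uniqueness in array processing, the rank
of spatially smoothed correlation matrices, and sampling in unions of
subspaces. In this paper we prove it without any of these results. We
regard the samples as a linear map on polynomials, and evaluate that map
at one product of two polynomials. This single step gives uniqueness, a
recovery algorithm, and the subspace property required by ESPRIT. It
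applies whenever the number of sampling filters exceeds $2K-r$, where
$r$ is the rank of the delayed gain sequences, and it makes no distinction
between correlated and uncorrelated paths. A direct proof that the rate
$2K/T$ cannot be lowered is included.
\end{abstract}

\section{Introduction}

In radar, sonar and wireless communication, a receiver observes several
delayed and weighted copies of a transmitted waveform. Identifying the
medium means finding the delays and the weights. When the waveform is
wideband and the paths are few, it is natural to ask for a sampling rate
governed by the number of paths.

Gedalyahu and Eldar \cite{GE} obtained such a rate for $K$ paths with
fixed delays and time-varying gains. Their receiver uses $p$ filters,
each sampled once per period $T$. They showed that the medium is
determined when $p>2K-r$, where $r$ is a rank defined in
Section~\ref{sec:model}. They also showed that ESPRIT \cite{RK} recovers
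the delays when $p\ge 2K$, and that fewer than $2K$ filters cannot serve
for all media.

The proof in \cite{GE} converts the samples into the output of a uniform
linear array and then treats each claim separately. Uniqueness is reduced
to a finite set of snapshots and deduced from a theorem of Wax and Ziskind
\cite{WZ}. Recovery is split into two cases by a result on infinite sets
of measurement vectors \cite{ME}, and the correlated case requires the
spatial smoothing theorem \cite{SWK}. The lower bound is taken from Lu
and Do \cite{LD}. The smoothing step has since been simplified by means of
Hadamard products \cite{YST,HY,HLXY}, but that approach relies in turn on
a positivity theorem for such products.

Our aim is a proof that needs only Fourier series, Lagrange interpolation
and elementary linear algebra. The idea is as follows. Path $k$ is
described by a point $z_k$ on the unit circle and a function $B_k$, and
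the samples reveal $\sum_k h(z_k)B_k$ for every polynomial $h$ of degree
less than $p$. Each root of $h$ can thus be used to delete one path. We
spend $K-r$ roots so that the remaining $B_k$ are linearly independent and
cannot cancel. We spend $K$ more on the unknown delays, as in Prony's
method \cite{Prony}. The total degree is $2K-r$, which explains the
condition $p>2K-r$.

Section~\ref{sec:model} sets up the model and states the theorem.
Section~\ref{sec:scheme} turns the samples into a map on polynomials, and
Section~\ref{sec:recovery} completes the proof. In
Section~\ref{sec:related} we compare it with earlier arguments and
identify the ideas that it borrows.

\section{Signal Model and Problem Statement}\label{sec:model}

\subsection{Notation}

We write $\omega_0=2\pi/T$. The Fourier transform of $x(t)$ is
$X(\omega)=\int x(t)e^{-j\omega t}dt$, and the discrete-time Fourier
transform (DTFT) of $a[n]$ is
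$A(e^{j\omega T})=\sum_n a[n]e^{-j\omega nT}$. The symbols $*$, $H$ and
$\dagger$ stand for the conjugate, the conjugate transpose and the
pseudo-inverse. Relations between functions of $\omega$ hold almost
everywhere (a.e.). The coefficients of a polynomial
$h(z)=\sum_m h_mz^m$ form the row vector $\mathbf h$.

\subsection{Signal model}

A \emph{medium} consists of $K$ distinct delays $t_k\in[0,T)$ and $K$ gain
sequences $a_k\in\ell_2$. For a known pulse $g\in L_2$, its output is
\begin{equation}\label{eq:x}
x(t)=\sum_{k=1}^K\sum_{n\in\mathbb Z}a_k[n]\,g(t-t_k-nT).
\end{equation}
We interpret the series through its spectrum,
\begin{equation}\label{eq:X}
X=G\sum_{k=1}^K B_k,\qquad
B_k(\omega)=e^{-j\omega t_k}A_k(e^{j\omega T}).
\end{equation}
The receiver has $p$ filters $s_1,\dots,s_p\in L_2$. It records the inner
products of $x(t)$ with $s_\ell(t-nT)$, namely
\begin{equation}\label{eq:c}
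c_\ell[n]=\frac1{2\pi}\int X(\omega)S_\ell^*(\omega)e^{j\omega nT}d\omega,
\qquad n\in\mathbb Z .
\end{equation}

Path $k$ is \emph{active} if $a_k$ is not identically zero. Two media are
\emph{equivalent} if they have the same active delays with the same gains.
The delay of an inactive path has no effect on $x(t)$, so the uniqueness
statement of \cite{GE} must be read up to equivalence. If all $K$ paths
are active, equivalence is just a renumbering of the paths.

\subsection{The sampling theorem}

Fix an integer $\gamma$. The working band and its first sub-band are
\[
\mathcal F=[\gamma\omega_0,(\gamma+p)\omega_0],\qquad
\Omega=[\gamma\omega_0,(\gamma+1)\omega_0).
\]
The hypotheses of \cite{GE} are the following.
\begin{itemize}
\item[(C1)] Each $S_\ell$ vanishes outside $\mathcal F$. The $p\times p$
matrix $\mathbf S(\omega)$ with entries
$\frac1T S_\ell^*(\omega+m\omega_0)$, $1\le\ell\le p$, $0\le m<p$, is
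bounded and has a bounded inverse on $\Omega$.
\item[(C2)] Both $G$ and $1/G$ are bounded on $\mathcal F$.
\end{itemize}

For a given delay, $a_k\mapsto B_k|_\Omega$ is a linear bijection from
$\ell_2$ onto $L_2(\Omega)$. The \emph{rank} of the medium is
\[
r=\dim\operatorname{span}\{B_1|_\Omega,\dots,B_K|_\Omega\}.
\]
This is the number $\dim(\operatorname{span}(\mathbf b[\Lambda]))$ of
\cite{GE}. Indeed, the sequence $b_k[n]$ used there has DTFT
$B_k|_\Omega$ up to a nonzero constant, and the array $(b_k[n])$ has equal
row and column ranks.

\begin{thm}[Gedalyahu and Eldar]\label{thm:main}
In parts (a) and (b), assume (C1) and (C2).
\begin{itemize}
\item[(a)] A medium of rank $r$ with $p>2K-r$ is equivalent to every
medium that has the same samples. If $p\ge2K$, this holds for all media.
\item[(b)] In either case, the active delays can be computed from a finite
correlation matrix of the digitally filtered samples, and the gains by
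linear filtering. If all paths are active, ESPRIT returns the delays. It
does so with spatial smoothing for any such $r$, and without smoothing if
$r=K$.
\item[(c)] If $p<2K$, then for any $p$ filters in $L_2$ there are two
inequivalent media with the same samples. If $G\ne0$ a.e.\ on an interval
of length $(p+1)\omega_0$, their outputs also differ.
\end{itemize}
\end{thm}

The last condition holds for every pulse that satisfies (C2) with $2K$
filters. For such pulses, $2K/T$ is therefore the minimal rate for
recovering either the medium or the signal.

\section{Sampling Scheme}\label{sec:scheme}

\subsection{From samples to polynomials}

We attach to path $k$ the \emph{node} $z_k=e^{-j\omega_0t_k}$. The nodes
are distinct and determine the delays. Since a DTFT has period $\omega_0$,
\begin{equation}\label{eq:shift}
B_k(\omega+m\omega_0)=z_k^mB_k(\omega),\qquad m\in\mathbb Z.
\end{equation}
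Suppose that $XS_\ell^*$ is integrable, as it is under (C1) and (C2).
Cutting the integral in \eqref{eq:c} into translates of $\Omega$ and using
\eqref{eq:shift}, we see that $c_\ell[n]$ is the inverse DTFT of
\begin{equation}\label{eq:fold}
C_\ell(e^{j\omega T})=\frac1T\sum_{m\in\mathbb Z}
(S_\ell^*G)(\omega+m\omega_0)\,D_m(\omega),\quad\omega\in\Omega,
\end{equation}
where $D_m=\sum_k z_k^mB_k$. From now on, $B_k$ and $D_m$ are regarded as
elements of $L_2(\Omega)$ unless stated otherwise.

Under (C1), only the terms $0\le m<p$ remain in \eqref{eq:fold}. Stacking
the $C_\ell$ into $\mathbf c$ and these $D_m$ into $\mathbf d$ gives
$\mathbf c=\mathbf S\mathbf G\mathbf d$, where $\mathbf G$ is diagonal
with entries $G(\omega+m\omega_0)$. Thus
$\mathbf d=\mathbf G^{-1}\mathbf S^{-1}\mathbf c$, which is the stable
correction filter bank of \cite{GE}. Taking linear combinations of its
outputs proves the following.

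\begin{prop}\label{prop:L}
Assume (C1) and (C2). For a polynomial $h$ of degree less than $p$, let
$L(h)=\sum_m h_mD_m$. The linear map $L$ is determined by the samples, and
\begin{equation}\label{eq:L}
L(h)=\sum_{k=1}^K h(z_k)B_k .
\end{equation}
\end{prop}

\subsection{Known delays}

Suppose that the delays are given and $p\ge K$. Substituting the Lagrange
polynomials into \eqref{eq:L} yields
\begin{equation}\label{eq:lagrange}
B_k=L(\lambda_k),\qquad
\lambda_k(z)=\prod_{i\ne k}\frac{z-z_i}{z_k-z_i}.
\end{equation}
The gains are therefore unique, and are produced by the linear filtering
operation $A_k=e^{j\omega t_k}L(\lambda_k)$ on $\Omega$.

\section{Finding the Unknown Delays}\label{sec:recovery}

Conditions (C1) and (C2) are in force in the first three subsections.

\subsection{Annihilating polynomials}

The next proposition characterizes, in terms of the samples alone, the
polynomials that vanish at the active nodes. Parts (a) and (b) of the
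theorem both follow from it.

\begin{prop}\label{prop:key}
Let $1\le w\le p-(K-r)$, and let $h$ have degree less than $w$. Then
\begin{equation}\label{eq:ann}
L(z^ih)=0,\qquad 0\le i\le p-w,
\end{equation}
if and only if $h(z_k)=0$ for every active path $k$.
\end{prop}

\begin{IEEEproof}
If $h$ vanishes at the active nodes, \eqref{eq:ann} follows from
\eqref{eq:L}. Conversely, assume \eqref{eq:ann} and let $B_k\ne0$.
Complete $B_k$ to a basis $\{B_i:i\in I\}$ of
$\operatorname{span}\{B_1,\dots,B_K\}$, with $k\in I$, and put
$f(z)=\prod_{i\notin I}(z-z_i)$. Since $\deg f=K-r\le p-w$, equations
\eqref{eq:ann} and \eqref{eq:L} give
\begin{equation}\label{eq:key}
0=L(fh)=\sum_{i\in I}f(z_i)h(z_i)B_i .
\end{equation}
By independence, $f(z_k)h(z_k)=0$, and $f(z_k)\ne0$.
\end{IEEEproof}

\subsection{Conditions for a unique solution}

The inequality $p>2K-r$ says precisely that $w=K+1$ is allowed in
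Proposition~\ref{prop:key}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
Let a second medium, with nodes $z_1',\dots,z_K'$, have the same samples
and hence the same map $L$. By \eqref{eq:L} for the second medium,
$h(z)=\prod_k(z-z_k')$ satisfies \eqref{eq:ann} with $w=K+1$. By
Proposition~\ref{prop:key}, every active node of the first medium is one
of the $z_k'$. Up to equivalence, the two media thus have the same delays.
Since $p>K$, \eqref{eq:lagrange} shows that they have the same gains.

Now let $p\ge2K$, and take two media with the same samples. If one of them
has rank $r\ge1$, the argument above applies to it. Otherwise neither has
an active path.
\end{IEEEproof}

\subsection{Computing the delays}

Let $d_m[n]$ be the inverse DTFT of $D_m$. For a window length $w$, set
$\mathbf d_i[n]=(d_i[n],\dots,d_{i+w-1}[n])^T$ and
\[
\mathbf R_w=\sum_{i=0}^{p-w}\sum_{n\in\mathbb Z}
\mathbf d_i[n]\mathbf d_i^H[n].
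\]
By Parseval's identity,
$\mathbf h\mathbf R_w\mathbf h^H=\omega_0^{-1}\sum_{i=0}^{p-w}\|L(z^ih)\|^2$.
As $\mathbf R_w$ is positive semidefinite, \eqref{eq:ann} is the same as
the finite linear system $\mathbf h\mathbf R_w=\mathbf 0$. This leads to
the following procedure.
\begin{enumerate}
\item Compute $\mathbf d=\mathbf G^{-1}\mathbf S^{-1}\mathbf c$ and the
matrix $\mathbf R_{K+1}$.
\item Find the monic polynomial $q$ of least degree such that
$\mathbf q\mathbf R_{K+1}=\mathbf 0$.
\item Write the roots of $q$ as $e^{-j\omega_0t_k}$ with $t_k\in[0,T)$.
\item Obtain the gains from \eqref{eq:lagrange}, using these roots as the
nodes.
\end{enumerate}

ESPRIT is an alternative to step 2. It takes a matrix $\mathbf E$ whose
columns are a basis of the column space of $\mathbf R_w$, and uses the
eigenvalues of $\mathbf E_\downarrow^\dagger\mathbf E_\uparrow$ as the
nodes. Here $\downarrow$ removes the last row and $\uparrow$ removes the
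first. The two versions in \cite{GE} are $w=p$ (no smoothing) and $w=K+1$
(spatial smoothing).

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
If $r=0$, then $\mathbf R_{K+1}=\mathbf 0$ and the procedure correctly
returns $q=1$. Otherwise $p>2K-r$. By Proposition~\ref{prop:key}, the
solutions of $\mathbf h\mathbf R_{K+1}=\mathbf 0$ are the multiples of
$\prod_{k\ \mathrm{active}}(z-z_k)$ of degree at most $K$. Hence $q$ is
this product, and the procedure is correct.

For ESPRIT, let all paths be active and let $K<w\le p-(K-r)$. This range
contains $w=K+1$, and it contains $w=p$ when $r=K$. Let $\mathbf N$ be the
$w\times K$ matrix with entries $z_k^m$, $0\le m<w$, so that
$\mathbf h\mathbf N=(h(z_1),\dots,h(z_K))$. Proposition~\ref{prop:key}
says that $\mathbf R_w$ and $\mathbf N$ have the same left null space.
They therefore have the same column space.

What remains is the usual calculation \cite{RK}. The coefficient rows of
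the $\lambda_k$ form a left inverse of $\mathbf N_\downarrow$, so
$\mathbf N_\downarrow$ and $\mathbf N$ have rank $K$. Thus
$\mathbf E=\mathbf N\mathbf U$ with $\mathbf U$ invertible, and
$\mathbf E_\downarrow$ has rank $K$. With
$\mathbf Z=\operatorname{diag}(z_k)$ we have
$\mathbf N_\uparrow=\mathbf N_\downarrow\mathbf Z$, and so
$\mathbf E_\uparrow=\mathbf E_\downarrow\mathbf U^{-1}\mathbf Z\mathbf U$.
Consequently
$\mathbf E_\downarrow^\dagger\mathbf E_\uparrow=\mathbf U^{-1}\mathbf Z\mathbf U$,
whose eigenvalues are the nodes.
\end{IEEEproof}

\subsection{The minimal rate}

We now drop (C1) and (C2). The lower bound comes from solving, at each
frequency, $p$ homogeneous equations in $p+1$ unknowns.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(c)]
Choose any $p+1$ distinct delays. A bounded measurable vector
$\mathbf b=(B_1,\dots,B_{p+1})^T$ on $\Omega$ defines $\ell_2$ gains for
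these delays, and by \eqref{eq:X} and \eqref{eq:shift} an output
$y\in L_2$. By \eqref{eq:fold}, its samples satisfy
$\mathbf c=\mathbf M\mathbf b$, where $\mathbf M$ is the $p\times(p+1)$
matrix
\[
\mathbf M_{\ell k}(\omega)=\frac1T\sum_{m\in\mathbb Z}
(S_\ell^*G)(\omega+m\omega_0)\,z_k^m .
\]
These series converge absolutely a.e., since $S_\ell^*G\in L_1$. The
orthogonal projection onto the null space of $\mathbf M(\omega)$ is
bounded and nonzero. It is measurable, being the limit of
$(\mathbf I+\nu\mathbf M^H\mathbf M)^{-1}$ as $\nu\to\infty$. Take for
$\mathbf b$ one of its columns that is not a.e.\ zero. Then $y$ has an
active path, and all its samples vanish.

Since $p+1\le2K$, we can divide the paths into two groups of at most $K$.
Negate the gains of the second group, and fill up each group with inactive
paths. This gives two media whose outputs satisfy $x-x'=y$, so their
samples agree. Their sets of active delays are disjoint and not both
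empty, so they are inequivalent.

Finally, let $G\ne0$ a.e.\ on $[\alpha,\alpha+(p+1)\omega_0)$, and suppose
that $y=0$. Viewing the $B_k$ as functions on the whole line,
\eqref{eq:X} and \eqref{eq:shift} give $\sum_kz_k^mB_k=0$ on
$[\alpha,\alpha+\omega_0)$ for $0\le m\le p$. Lagrange interpolation, as
in \eqref{eq:lagrange}, shows that every $B_k$ vanishes on that interval,
and hence everywhere by \eqref{eq:shift}. This contradicts the choice of
$\mathbf b$, so $x\ne x'$.
\end{IEEEproof}

The last assertion does need a condition on the pulse. If $G$ vanishes
outside $\mathcal F$ and (C1) holds, then $\mathbf S^{-1}\mathbf c$ gives
all of $X$ for any $K$, even when the delays cannot be identified.

\section{Related Proofs}\label{sec:related}

\subsection{Uniqueness by rank counting}

The threshold $p>2K-r$ comes from array processing \cite{BM,WZ}. It
reappears for jointly sparse vectors \cite{CH,ME,DE} and for continuous
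frequencies \cite{YX}. The standard argument places the steering vectors
of two competing solutions in one matrix, and compares its nullity with
the rank of the data. This works for general arrays, but it gives no
efficient algorithm, so \cite{GE} needs a second argument for recovery. In
our proof, a competing solution is merely another solution of the linear
system that the algorithm solves. We also avoid the passage from
infinitely many snapshots to finitely many, because each $B_k$ is handled
as a single vector.

\subsection{Spatial smoothing and Hadamard products}

The simplest earlier treatment of the recovery step that we know is due to
Yang, Stoica and Tang \cite{YST}; see \cite[Sec.~6.1]{HLXY} for a recent
account. It factors the smoothed correlation matrix through a smoothed
source covariance, and writes the latter as a Hadamard product. For
$p\ge2K$ it then applies the Schur product theorem. For $p>2K-r$ it finds
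the Kruskal rank of one factor and applies a stronger theorem
\cite{YST,HY}: the Hadamard product of two positive semidefinite
$K\times K$ matrices is positive definite if one has no zero diagonal
entry, and its rank plus the Kruskal rank of the other exceeds $K$. A
corresponding criterion is known for Khatri--Rao products \cite{GMBS}.

In substance, Proposition~\ref{prop:key} is the Vandermonde case of these
criteria, and selecting a basis among the columns of a factor is a
familiar device in that subject. The saving is that the explicit
multiplier $f$ performs the whole elimination. The two factorizations, the
Kruskal rank and the positivity theorem are all replaced by the one line
\eqref{eq:key}. The Hadamard approach has the advantage of giving
eigenvalue bounds for the analysis of noise \cite{HLXY}, a question
outside Theorem~\ref{thm:main}.

\subsection{Annihilating filters}

Encoding the nodes as the roots of a polynomial is Prony's idea
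\cite{Prony}, and it underlies finite rate of innovation sampling
\cite{VMB}. Steps 2 and 3 of our procedure are the block Prony method,
which Barbotin \emph{et al.} \cite{BHRV} analyze with at least $2K+1$
coefficients and without using the rank. Over finite fields, $q$ is the
error locator of an interleaved Reed--Solomon code. The analogue of the
case $r=K$ is treated in \cite{KSH}, and Roth and Vontobel \cite{RV} give
a decoder with the analogous rank-dependent threshold. We claim neither
the algorithm nor the threshold as new.

\subsection{Unions of subspaces}

The principle behind part (c), that sampling must be injective on the sum
of any two subspaces of the model, is that of Lu and Do \cite{LD}. Our
proof applies it directly, and so does not need their dimension theory for
shift-invariant spaces.

\section{Conclusion}

We gave a self-contained proof of the sampling theorem of \cite{GE},
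including the rank-dependent uniqueness condition, both versions of
ESPRIT, and the lower bound on the rate. Once the samples are written as
the map $L(h)=\sum_kh(z_k)B_k$, uniqueness and recovery follow from
evaluating $L$ at a product $fh$. The factor $f$ deletes $K-r$ paths and
leaves independent ones, which forces $h$ to vanish at their nodes.

\end{document}
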